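\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hth}{\hat\theta_n}
\newcommand{\op}{o_{\PP}(1)}
\newcommand{\Op}{O_{\PP}}

\title{\large\bf On the limit theorem behind a goodness-of-fit test\\ for point processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
The bootstrap goodness-of-fit test of Kling and Vetter rests on a limit theorem for the empirical Laplace transform of estimated interevent times. They proved it for inhomogeneous Poisson processes by a blocking argument and a martingale central limit theorem. In this work we derive the theorem, including the asymptotics of the maximum likelihood estimator, from the law of large numbers and Donsker's theorem for one sequence of independent exponential variables. The argument also extends to self-exciting processes, a case which they left open.
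\end{quotation}

\section{Introduction}

Parametric point process models are commonly checked by a change of time. If the event times are transformed by the true cumulative intensity, their increments are independent and standard exponential. Following \cite{ogata}, one therefore transforms the data by the fitted cumulative intensity and compares the increments with the exponential distribution. The estimation error is of the same order as the random fluctuations, however, so it changes the null distribution of the test statistic.

For independent observations this effect is classical \citep{durbin}. The closest results to the present problem are those of \cite{henze}, who tests exponentiality with unknown scale by means of the empirical Laplace transform, and of \cite{wells}, who study spacings statistics with estimated parameters.

For point processes, \cite{baars} and \cite{can} construct asymptotically distribution-free tests from the compensated counting process. \cite{kv} instead keep the interevent times, form their empirical Laplace transform, and take critical values from a parametric bootstrap. Their main result, Theorem 1, states that for inhomogeneous Poisson processes the test statistic converges to a continuous distribution along every convergent sequence of true parameters. (We refer to the arXiv version throughout.) We know of no proof other than theirs. Its main difficulty is that the score and the Laplace transform are treated as martingales with respect to different filtrations. To obtain their joint limit, the authors approximate both by sums over big and small blocks, bound fourth moments, evaluate the covariances from the conditional densities of the event times, and pass to a double limit.

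Our aim is to show that none of these steps is needed. Let $E_1,E_2,\dots$ be the true transformed interevent times. At the $k$th event the compensated counting process equals $\sum_{i\le k}(1-E_i)$, and by integration by parts the score is a continuous functional of that process. The Laplace transform is a partial sum of the variables $e^{-uE_i}$. So both are, up to negligible terms, continuous functionals of \emph{one random walk with i.i.d.\ steps}, and Donsker's theorem gives their joint limit at once.

The individual tools are well known. Representing spacings by exponential variables is standard \citep{pyke}, as is the random change of time in Donsker's theorem \citep[Section 17]{billingsley}. Driving all processes by one Poisson process and using Gronwall's lemma is the method of \cite{kurtz}. From \cite{kv} we keep the linearisation in the parameter, with a remainder that is uniform in $u$ because $xe^{-x}$ and $x^2e^{-x}$ are bounded, and the reduction of the bootstrap to convergent parameter sequences.

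Section \ref{sec:setting} fixes the notation and Section \ref{sec:results} states the results. Section \ref{sec:proofs} contains the proofs. The main theorem is proved completely in Sections \ref{sub:lem1}--\ref{sub:lin}.

\section{Setting}\label{sec:setting}

We use the infill asymptotics of \cite{chenhall}. At stage $n$ a point process $N_n$ is observed on $[0,1]$, with event times $t_1<\dots<t_N$. Here $N=N_n(1)$, and we set $t_0=0$. Until further notice the model for the intensity is
\[
\lambda_n(t,\theta)=a_n\mu(t,\theta),\qquad \Lambda_n(t,\theta)=\int_0^t\lambda_n(s,\theta)\,ds,\qquad \theta\in\Theta,
\]
with known constants $a_n\to\infty$. The maximum likelihood estimator $\hth$ is a measurable maximiser over $\Theta$ of
\[
\ell_n(\theta)=\int_0^1\log\big(\lambda_n(t,\theta)/a_n\big)\,dN_n(t)-\Lambda_n(1,\theta).
\]
With $\hat E_i=\Lambda_n(t_i,\hth)-\Lambda_n(t_{i-1},\hth)$ and $L(u)=(1+u)^{-1}$, set
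\[
G_n(u)=\frac1N\sum_{i=1}^N e^{-u\hat E_i}-L(u),\qquad u\ge0,
\]
and $G_n=0$ if $N=0$. The test statistic is $T_n=\sqrt{a_n}\|G_n\|$, where $\|\cdot\|$ is the norm of the separable Hilbert space $\cH=L^2([0,\infty),\beta(u)du)$ for a weight function $\beta$.

For the bootstrap one simulates $B$ processes from the model with parameter $\hth$, independently given the data. For each of them one recomputes the estimator and the test statistic. We write $F_n^B$ for the empirical distribution function of these $B$ statistics.

\section{Results}\label{sec:results}

The limit depends on the model through the quantities
\begin{equation}\label{eq:defs}
\begin{gathered}
C(t)=\int_0^t\mu(s,\theta_0)\,ds,\qquad \psi(t,\theta)=\partial_\theta\log\mu(t,\theta),\qquad \psi_0=\psi(\cdot,\theta_0),\\
\kappa=C(1),\qquad b=\int_0^1\psi_0\,dC,\qquad \cI=\int_0^1\psi_0\psi_0^\top\,dC,\qquad \rho=b^\top\cI^{-1}b/\kappa .
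\end{gathered}
\end{equation}

\begin{condition}\label{cond1} We assume the following.
\begin{itemize}
\item[(a)] $\Theta\subset\R^d$ is compact and contains an open ball around $\theta_0$.
\item[(b)] $N_n$ has intensity $\lambda_n(\cdot,\theta_n)$, where $\theta_n\to\theta_0$ at an arbitrary rate.
\item[(c)] $\mu:[0,1]\times\Theta\to(0,\infty)$ is bounded away from zero and twice continuously differentiable with bounded derivatives.
\item[(d)] $\beta\ge0$ and $0<\int_0^\infty\beta(u)\,du<\infty$.
\item[(e)] $\cI$ is non-singular.
\item[(f)] $\mu(\cdot,\theta)=\mu(\cdot,\theta_0)$ only for $\theta=\theta_0$.
\end{itemize}
\end{condition}

These are the assumptions under which \cite{kv} work. Parts (a)--(d) are contained in their Condition 1. Parts (e) and (f) are not listed there, but their proof uses both. Part (e) is their Condition 2(f), which they regard as automatic for Poisson processes, and (f) follows from the separation property (i) in the proof of their Lemma 1. The theorem is false if either is omitted; see Remark \ref{rem}(a).

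The first statement is the usual expansion of the estimator, cf.\ \cite{chenhall}, which we prove from scratch. Let $\Delta_n=\hth-\theta_n$ and $M_n(t)=N_n(t)-\Lambda_n(t,\theta_n)$.

\begin{lemma}\label{lem1}
Under Condition \ref{cond1} we have $\hth\to\theta_0$ in probability and
\[
\sqrt{a_n}\,\Delta_n=\cI^{-1}a_n^{-1/2}\int_0^1\psi_0\,dM_n+\op=\Op(1).
\]
\end{lemma}

We now state the main theorem. Its last sentence is Theorem 1 of \cite{kv}.

\begin{theorem}\label{thm1}
Let $h(u)=u/(1+u)^2$. Under Condition \ref{cond1} we have $0\le\rho\le1$, and $\sqrt{a_n}\,G_n$ converges weakly in $\cH$ to a centred Gaussian element $G$ with covariance kernel
\begin{equation}\label{eq:cov}
\frac{h(u)h(v)}{\kappa}\Big(\frac{uv}{1+u+v}+1-\rho\Big).
\end{equation}
The statistic $\sqrt{a_n}\|G_n\|$ converges weakly to the law $V_{\theta_0}$ of $\|G\|$, which has a continuous distribution function.
\end{theorem}

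\begin{corollary}\label{cor1}
Under Condition \ref{cond1}, for every $\alpha\in(0,1)$,
\[
\lim_{n\to\infty,\,B\to\infty}\PP\big(T_n\ge(F_n^B)^{-1}(1-\alpha)\big)=\alpha .
\]
\end{corollary}

In their Remark 1(c), \cite{kv} ask for a proof which also applies to self-exciting processes. Ours does, in the following setting.

\begin{condition}\label{cond2}
Let $g:[0,1]\times\Theta\to[0,\infty)$ be twice continuously differentiable with bounded derivatives, and replace the intensity in Section \ref{sec:setting} by
\[
\lambda_n(t,\theta)=a_n\mu(t,\theta)+\int_{[0,t)}g(t-s,\theta)\,dN_n(s).
\]
Let $c$ be the continuous solution of $c(t)=\mu(t,\theta_0)+\int_0^tg(t-s,\theta_0)c(s)\,ds$, and set
\[
m(t,\theta)=\mu(t,\theta)+\int_0^tg(t-s,\theta)c(s)\,ds .
\]
Assume Condition \ref{cond1}, with $m$ in place of $\mu$ in \eqref{eq:defs} and in part (f).
\end{condition}

\begin{theorem}\label{thm2}
Lemma \ref{lem1}, Theorem \ref{thm1} and Corollary \ref{cor1} hold under Condition \ref{cond2}. Here the bootstrap samples are drawn from the fitted self-exciting model, as in the recursive scheme of \cite{cavaliere}.
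\end{theorem}

\begin{remark}\label{rem}\leavevmode
\begin{itemize}
\item[(a)] If either (e) or (f) is removed from Condition \ref{cond1}, then $T_n$ need not converge weakly. Examples are given in Section \ref{sub:ex}.
\item[(b)] Part (f) is used only for the consistency of $\hth$. If the maximum likelihood estimator is understood as a consistent root of the likelihood equation, the proof of Theorem \ref{thm1} applies without it.
\item[(c)] If the model has a free multiplicative constant, then the constant function is a linear combination of the components of $\psi_0$, and so $\rho=1$. The limit of $\sqrt N\|G_n\|$ then depends on neither the model nor $\theta_0$. It is the limit for an exponential sample with estimated scale, as in \cite{henze}. A similar phenomenon for spacings was found by \cite{wells}.
\end{itemize}
\end{remark}

\section{Proofs}\label{sec:proofs}

The letter $K$ denotes constants whose values do not matter. We write $\|f\|_V$ for the sum of the supremum norm $\|f\|_\infty$ and the total variation of $f$ on $[0,1]$. Thus $\|f\|_V\le\|f\|_\infty+\|f'\|_\infty$ for smooth $f$. If $f$ is left-continuous and $x$ is right-continuous with $x(0)=0$, both of finite variation, then integration by parts gives
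\begin{equation}\label{eq:ibp}
\Big|\int_0^1f\,dx\Big|\le\|f\|_V\,\|x\|_\infty .
\end{equation}

All claims concern only the law of each $N_n$, so we may choose the probability space. Let $E_1,E_2,\dots$ be independent standard exponential variables, the same for every $n$. Let $\Pi$ be the standard Poisson process with event times $s_k=E_1+\dots+E_k$, and put $s_0=0$. We take
\begin{equation}\label{eq:rep}
N_n(t)=\Pi(\Lambda_n(t,\theta_n)),\qquad\text{so that}\qquad \Lambda_n(t_i,\theta_n)-\Lambda_n(t_{i-1},\theta_n)=E_i\quad(i\le N).
\end{equation}

\subsection{Proof of Lemma \ref{lem1}}\label{sub:lem1}

We first collect the probabilistic input for this proof and for that of Theorem \ref{thm1}. Define $r_i\in\cH$ by
\[
e^{-uE_i}-L(u)=r_i(u)+h(u)(1-E_i).
\]
From $\E e^{-uE_1}=L(u)$ and $\E(E_1e^{-uE_1})=L(u)^2$ we get
\begin{equation}\label{eq:h}
\E\big((1-E_1)e^{-uE_1}\big)=\E\big(uE_1e^{-uE_1}\big)=h(u).
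\end{equation}
Hence $r_i$ is centred and uncorrelated with $1-E_i$, and
\begin{equation}\label{eq:r}
\E\big(r_i(u)r_i(v)\big)=L(u+v)-L(u)L(v)-h(u)h(v)=h(u)h(v)\frac{uv}{1+u+v}.
\end{equation}

We use Donsker's theorem in the following form \citep{kuelbs}. \emph{Let $\xi_i$ be i.i.d.\ centred elements of a separable Hilbert space with $\E\|\xi_1\|^2<\infty$. Then the process which linearly interpolates the values $a_n^{-1/2}\sum_{i\le k}\xi_i$ at the times $k/a_n$ converges weakly, in the supremum norm on any compact interval, to a Brownian motion with the covariance of $\xi_1$.} (This follows from the finite-dimensional case, as Doob's inequality controls the remaining coordinates uniformly in $n$.)

Let $(R_n,W_n)$ be this process on $[0,\kappa+1]$ for $\xi_i=(r_i,1-E_i)\in\cH\times\R$. Its limit $(R,W)$ consists of a Brownian motion $R$ with covariance \eqref{eq:r} and an independent standard Brownian motion $W$.

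\begin{lemma}\label{lem2}\leavevmode
\begin{itemize}
\item[(a)] Almost surely, $\|N_n/a_n-C\|_\infty\to0$ and $\max_{i\le N}(t_i-t_{i-1})\to0$, and for all bounded continuous $f$
\[
\frac1{a_n}\sum_{i=1}^Nf(t_i,E_i)\to\int_0^1\E f(t,E_1)\,dC(t).
\]
\item[(b)] We have $\|a_n^{-1/2}M_n-W_n\circ C\|_\infty=\op$ and, in $\cH$,
\[
a_n^{-1/2}\sum_{i=1}^N\big(e^{-uE_i}-L(u)\big)=R_n(\kappa)+hW_n(\kappa)+\op .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Pi(s)/s\to1$ almost surely, and $\Lambda_n(\cdot,\theta_n)/a_n\to C$ uniformly. So the first claim follows from \eqref{eq:rep}. By the Borel--Cantelli lemma $E_k=o(\sqrt k)$ almost surely, hence
\begin{equation}\label{eq:max}
\max_{i\le N+1}E_i=o(\sqrt{a_n}).
\end{equation}
This gives the second claim, as $t_i-t_{i-1}\le KE_i/a_n$. Finally, the measure $a_n^{-1}\sum_{i\le N}\delta_{(t_i,E_i)}$ gives $[0,t]\times[0,x]$ the mass $a_n^{-1}\sum_{i\le N_n(t)}1_{\{E_i\le x\}}$. By the strong law of large numbers this tends to $C(t)(1-e^{-x})$, and the total mass tends to $\kappa$. So these measures almost surely converge weakly to $dC(t)\,e^{-x}dx$.

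(b) The sequence $(R_n,W_n)$ is tight, hence asymptotically equicontinuous in probability. By (a), its values at $N_n(t)/a_n$ and at $C(t)$ therefore differ by $\op$, uniformly in $t$. Taking $t=1$ gives the second claim. The first follows from \eqref{eq:max}, since
\[
\sqrt{a_n}\,W_n(N_n(t)/a_n)-M_n(t)=\Lambda_n(t,\theta_n)-s_{N_n(t)}\in[0,E_{N_n(t)+1}). \qedhere
\]
\end{proof}

We turn to Lemma \ref{lem1}. By \eqref{eq:ibp} and Lemma \ref{lem2}(a), $\ell_n(\theta)/a_n$ converges almost surely, uniformly on $\Theta$, to the continuous function
\[
\theta\mapsto\int_0^1\big(\mu(t,\theta_0)\log\mu(t,\theta)-\mu(t,\theta)\big)\,dt .
\]
For $x>0$ the map $y\mapsto x\log y-y$ is maximal only at $y=x$. By (f), $\theta_0$ is thus the only maximiser of the limit, and compactness of $\Theta$ gives $\hth\to\theta_0$.

From now on we work on the event that $\theta_n$ and $\hth$ lie in the ball from (a), whose probability tends to one. There the likelihood equation $\partial_\theta\ell_n(\hth)=0$ holds, and it can be written as
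\begin{equation}\label{eq:score}
\int_0^1\psi(t,\hth)\,dM_n(t)=a_n\int_0^1\psi(t,\hth)\big(\mu(t,\hth)-\mu(t,\theta_n)\big)\,dt .
\end{equation}
By the mean value theorem the right hand side is $a_n(\cI+\op)\Delta_n$. On the left, $\|\psi(\cdot,\hth)-\psi_0\|_V=\op$ by (c), and $\|M_n\|_\infty=\Op(\sqrt{a_n})$ by Lemma \ref{lem2}(b). By \eqref{eq:ibp} the left hand side is therefore $\int_0^1\psi_0\,dM_n+o_{\PP}(\sqrt{a_n})=\Op(\sqrt{a_n})$. The lemma follows from (e). \qed

\subsection{Proof of Theorem \ref{thm1}}\label{sub:thm1}

The effect of the estimation is described by the next lemma, which is proved in Section \ref{sub:lin}.

\begin{lemma}\label{lem3}
In $\cH$ we have $a_n^{-1/2}\sum_{i=1}^N\big(e^{-u\hat E_i}-e^{-uE_i}\big)=-h\,b^\top\sqrt{a_n}\,\Delta_n+\op$.
\end{lemma}

Lemma \ref{lem1}, Lemma \ref{lem2}(b) and \eqref{eq:ibp} give $\sqrt{a_n}\Delta_n=\cI^{-1}\int_0^1\psi_0\,d(W_n\circ C)+\op$. Set $w=1-b^\top\cI^{-1}\psi_0$. Adding the expansions in Lemma \ref{lem2}(b) and Lemma \ref{lem3} yields
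\begin{equation}\label{eq:main}
\frac N{a_n}\sqrt{a_n}\,G_n=R_n(\kappa)+h\int_0^1w\,d(W_n\circ C)+\op .
\end{equation}
The integral equals $w(1)W_n(\kappa)-\int_0^1W_n(C(t))w'(t)\,dt$. So the main term in \eqref{eq:main} is a fixed continuous function of $(R_n,W_n)$. Since $N/a_n\to\kappa$, the continuous mapping theorem shows that $\sqrt{a_n}\,G_n$ converges weakly to
\[
G=\frac{R(\kappa)+hY}{\kappa},\qquad Y=\int_0^1w\,d(W\circ C).
\]
The Wiener integral $Y$ is independent of $R$, and it is centred normal with variance
\[
\int_0^1w^2\,dC=\kappa-2b^\top\cI^{-1}b+b^\top\cI^{-1}b=\kappa(1-\rho).
\]
Hence $0\le\rho\le1$, and \eqref{eq:cov} follows from \eqref{eq:r}.

The kernel \eqref{eq:cov} is positive for $u=v>0$, so $\E\|G\|^2>0$ by (d). The covariance operator of $G$ therefore has a unit eigenvector $e$ with positive eigenvalue. In
\[
\|G\|^2=\langle G,e\rangle^2+\|G-\langle G,e\rangle e\|^2
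\]
the two summands are independent, and the first has no atoms. Hence $\|G\|$ has none. \qed

\subsection{Proof of Lemma \ref{lem3}}\label{sub:lin}

By Cauchy's mean value theorem, $\hat E_i/E_i=\mu(\tau_i,\hth)/\mu(\tau_i,\theta_n)$ for some $\tau_i\in(t_{i-1},t_i)$. So for some $\tilde\theta_i$ between $\theta_n$ and $\hth$,
\begin{equation}\label{eq:ratio}
\log\hat E_i-\log E_i=\psi(\tau_i,\tilde\theta_i)^\top\Delta_n=\big(\psi_0(t_i)+\op\big)^\top\Delta_n .
\end{equation}
The error is uniform in $i\le N$, by Lemma \ref{lem2}(a) and the uniform continuity of $\psi$.

The first two derivatives of $y\mapsto\exp(-ue^y)$ are $-ze^{-z}$ and $(z^2-z)e^{-z}$ with $z=ue^y$, and both are bounded by one in absolute value. As $\Delta_n=\Op(a_n^{-1/2})$, Taylor's formula at $y=\log E_i$ gives
\[
e^{-u\hat E_i}-e^{-uE_i}=-uE_ie^{-uE_i}\,\psi_0(t_i)^\top\Delta_n+o_{\PP}(a_n^{-1/2}),
\]
uniformly in $i\le N$ and $u\ge0$. We sum these $N=\Op(a_n)$ terms and divide by $\sqrt{a_n}$. It remains to note that by Lemma \ref{lem2}(a) and \eqref{eq:h}, almost surely for all $u$,
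\[
\frac1{a_n}\sum_{i=1}^NuE_ie^{-uE_i}\,\psi_0(t_i)\to h(u)\,b .
\]
The left hand side is bounded by $KN/a_n$, so by dominated convergence each component also converges in $\cH$. \qed

\subsection{Proof of Corollary \ref{cor1}}

Let $F_{n,\theta}$ be the distribution function of $T_n$ under the parameter $\theta$, and let $F$ be that of $V_{\theta_0}$. As $F$ is continuous, Theorem \ref{thm1} gives $\|F_{n,\theta_n'}-F\|_\infty\to0$ for every sequence $\theta_n'\to\theta_0$. Passing to almost surely convergent subsequences of $\hth$, we obtain $\|F_{n,\hth}-F\|_\infty=\op$.

By the quantile transformation, $\|F_n^B-F_{n,\hth}\|_\infty$ is stochastically bounded by the Kolmogorov distance for $B$ uniform variables. This bound does not depend on $n$ and tends to zero. Hence $F_n^B(T_n)=F(T_n)+\op$ as $n,B\to\infty$, and this converges weakly to the uniform distribution. The event in the corollary is $\{F_n^B(T_n)\ge1-\alpha\}$. \qed

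\subsection{Proof of Theorem \ref{thm2}}

We generate the events by solving $\Lambda_n(t_i,\theta_n)=s_i$ successively. This is the usual construction of a point process from its conditional intensity, and \eqref{eq:rep} remains true. For $x_n=N_n/a_n$ and $y_n=\Lambda_n(\cdot,\theta_n)/a_n$, Fubini's theorem gives
\[
y_n(t)=\int_0^t\big(\mu(s,\theta_n)+g(t-s,\theta_n)x_n(s)\big)ds,\qquad
C(t)=\int_0^t\big(\mu(s,\theta_0)+g(t-s,\theta_0)C(s)\big)ds .
\]
Almost surely $\Pi(s)\le A(1+s)$ for all $s$ with a finite random $A$, so $x_n(t)\le AK(1+\int_0^tx_n(s)\,ds)$. Gronwall's lemma, applied up to each event time, excludes explosion and bounds $x_n(1)$ and $y_n(1)$ uniformly in $n$. Since $\Pi(s)/s\to1$, it follows that $\|x_n-y_n\|_\infty\to0$. Subtracting the two equations gives
\[
|x_n(t)-C(t)|\le o(1)+K\int_0^t|x_n(s)-C(s)|\,ds
\]
uniformly in $t$, and so $\|x_n-C\|_\infty\to0$ almost surely. This is the first claim of Lemma \ref{lem2}. The rest of that lemma follows as before, because $\lambda_n\ge a_n\mu$.

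Set $m_n=\lambda_n/a_n$ and $\psi_n=\partial_\theta\log m_n$. By \eqref{eq:ibp} on $[0,t)$, we have $m_n\to m$ and $\partial_\theta m_n\to\partial_\theta m$ almost surely, uniformly on $[0,1]\times\Theta$. Both $m_n$ and $m$ are at least $\inf\mu>0$, so also $\log m_n\to\log m$ and $\psi_n\to\psi$ uniformly. Moreover, $m$, $\partial_\theta m$ and their derivatives in $t$ are continuous. Consequently:
\begin{itemize}
\item $\ell_n/a_n$ has the uniform limit found in Section \ref{sub:lem1}, with $m$ in place of $\mu$, so $\hth\to\theta_0$;
\item \eqref{eq:score} holds with $m_n,\psi_n$ in place of $\mu,\psi$, and its right hand side is $a_n(\cI+\op)\Delta_n$;
\item \eqref{eq:ratio} holds with $\psi_n$ in place of $\psi$, since $m_n$ is continuous between events.
\end{itemize}

Only the left hand side of \eqref{eq:score} needs a new argument. The function $f_n=\psi_n(\cdot,\hth)-\psi_0$ is left-continuous with $\|f_n\|_\infty=\op$. Each event adds at most $K/a_n$ to the variation in $t$ of $m_n$ and of $\partial_\theta m_n$, so $\|f_n\|_V=\Op(1)$. Let $p_{n,k}$ interpolate $W_n\circ C$ linearly between the points $0,1/k,\dots,1$. By \eqref{eq:ibp},
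\[
\Big|a_n^{-1/2}\int_0^1f_n\,dM_n\Big|\le\|f_n\|_V\,\|a_n^{-1/2}M_n-p_{n,k}\|_\infty+2k\,\|f_n\|_\infty\|W_n\|_\infty .
\]
The second term is $\op$ for fixed $k$. By Lemma \ref{lem2}(b) and the tightness of $W_n$, the first tends to zero in probability as $n\to\infty$ and then $k\to\infty$. So the left hand side of \eqref{eq:score} is again $\int_0^1\psi_0\,dM_n+o_{\PP}(\sqrt{a_n})$. The remaining steps do not involve the form of the intensity. \qed

\subsection{Proof of Remark \ref{rem}(a)}\label{sub:ex}

The limit in Theorem \ref{thm1} is the law $V(\kappa,\rho)$ of $\kappa^{-1/2}\|R(1)+\sqrt{1-\rho}\,W(1)h\|$. It is weakly continuous in $(\kappa,\rho)$, and its second moment is strictly decreasing in $\rho$.

Suppose that $T_n$ converges weakly along every sequence $\theta_n\to\theta_0$. Interlacing two sequences shows that the limit is always the same, say $V_{\theta_0}$. Let $\theta^{(k)}\to\theta_0$ be interior parameters at which (e) and (f) hold. If $\theta_n$ runs through them slowly enough, Theorem \ref{thm1} at each $\theta^{(k)}$ yields
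\begin{equation}\label{eq:cont}
V\big(\kappa(\theta^{(k)}),\rho(\theta^{(k)})\big)\to V_{\theta_0}.
\end{equation}

First let $\Theta=[-1,1]$, with $\mu(t,\theta)=2+\theta^3$ for $\theta\ge0$ and $\mu(t,\theta)=2+t\theta^3$ for $\theta<0$. Then (f) holds everywhere, and (e) fails only at $\theta_0=0$. We have $\rho=1$ for $\theta>0$, whereas $\rho\to3/4$ as $\theta\uparrow0$. So \eqref{eq:cont} would give $V(2,1)=V(2,3/4)$, which is false.

Second let $\Theta=[-1,4]$ and $\mu(t,\theta)=3+(1+t\cos\theta)\sin\theta$. Then (e) holds everywhere, and (f) fails only at $0$ and $\pi$, where $\mu\equiv3$. If convergence held at both points, the constant sequences would give $V_0=V_\pi$. But \eqref{eq:cont} gives $V_0=V(3,27/28)$ and $V_\pi=V(3,3/4)$. \qed

\end{document}
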